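\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb}

\newenvironment{proof}{{\noindent\bf Proof.}}{\hfill $\square$\medskip}

\def\PP{{\mathbb P}}\def\QQ{{\mathbb Q}}\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}\def\CC{{\mathbb C}}
\def\Hom{{\rm Hom}}\def\eps{\varepsilon}
\def\cro{{\rm cr}}
\def\one{{\bf 1}}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Tree honeycombs and the topology of Horn spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\begin{abstract}
Let $M$ be the space of triples of Hermitian $n\times n$ matrices with
prescribed spectra and sum zero, up to simultaneous conjugation.
For generic spectra, $M$ is a smooth projective variety.
We prove that its total Betti number equals the number of Knutson--Tao
honeycombs which have these spectra as boundary and are immersed trees.
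Each honeycomb counts once, with no sign or multiplicity.
The result extends to any number of matrices.
It follows that the largest total Betti number in rank $n$ is
$(n!)^3e^{O(n)}$, and that hive polytopes can have at least $c^n(n!)^3$
vertices for some constant $c>0$.
\end{abstract}

\section{Introduction}

Set $E=\{1,2,3\}\times\{1,\dots,n\}$, and call $i$ the {\it colour} of
$(i,a)\in E$.
For $\theta\in\RR^E$ and $I\subset E$, write
$\theta(I)=\sum_{a\in I}\theta_a$. We always assume that $\theta(E)=0$.
The entries of colour $i$ form a multiset $\theta^i$.
The {\it Horn space} of $\theta$ is
$$
M(\theta)=\{(A_1,A_2,A_3)\ :\ A_i=A_i^*,\ {\rm Spec}\,A_i=\theta^i,\
A_1+A_2+A_3=0\}/U(n).
$$
A subset of $E$ is {\it balanced} if it has equally many elements of each
colour. We say that $\theta$ is {\it generic} if $\theta(I)\neq0$ for every
balanced $I\neq\emptyset,E$. Repeated eigenvalues are allowed.

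For generic $\theta$, the space $M(\theta)$ is either empty or a smooth
projective variety without odd cohomology. It is a fine moduli space of
representations of a star-shaped quiver (see \cite{Kir,King,Kly,ReHN}).
Its Euler characteristic $\chi(M(\theta))$ is therefore its total Betti
number. Reineke conjectures in \cite{Re} that such spaces have
decompositions into affine cells. Any such decomposition has
$\chi(M(\theta))$ cells, so a first problem is
\begin{center}
to find an explicit finite set of cardinality $\chi(M(\theta))$.
\end{center}

\bigskip
A {\it coloured tree} is a finite tree $T$ of the following kind.
Its vertices are black or white.
Each edge is either an {\it inner edge}, which joins a black vertex to a
white one, or an {\it end}, which has a single vertex, and that vertex is
black.
Edges have colours $1,2,3$, and each vertex lies on exactly one edge of
each colour. Colours are read modulo $3$.
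Put $\eps(v)=1$ for $v$ black and $\eps(v)=-1$ for $v$ white.
There are $\sum_v\eps(v)$ ends of each colour, and we call this number the
{\it rank} of $T$.

In the plane $x_1+x_2+x_3=0$, consider the vectors
$$
d_1=(0,1,-1),\qquad d_2=(-1,0,1),\qquad d_3=(1,-1,0).
$$
A {\it tree honeycomb} is a coloured tree together with a point
$x(v)=(x_1(v),x_2(v),x_3(v))$ of this plane for each vertex $v$, such that
\begin{equation}\label{eq:length}
x(w)-x(b)=\ell\, d_i\quad\hbox{with }\ell>0
\end{equation}
for every inner edge of colour $i$ with black vertex $b$ and white vertex
$w$. We call $\ell$ the {\it length} of that edge.
Inner edges are drawn as segments. An end of colour $i$ at $b$ is drawn as
the ray $x(b)+\RR_{\geq0}d_i$. Edges may cross or overlap.

The coordinate $x_i$ is constant along an edge $e$ of colour $i$.
This constant is the {\it value} $x(e)$ of the edge.
The honeycomb has {\it boundary} $\theta$ if, for each $i$, the values of
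its ends of colour $i$ form the multiset $\theta^i$.
Tree honeycombs are counted up to isomorphisms of coloured trees that
preserve $x$.

\begin{theo}\label{th:main}
If $\theta$ is generic, then there are exactly $\chi(M(\theta))$ tree
honeycombs with boundary $\theta$.
\end{theo}

Since the count has no cancellation, it gives lower bounds as well as upper
bounds.

\begin{coro}\label{cor:growth}
Let $b_n$ be the largest total Betti number of $M(\theta)$, for generic
$\theta$ of rank $n$. Then
$$
24^{-3n}\,(n!)^3\leq b_n\leq 4^{3n}\,(n!)^3.
$$
\end{coro}

Theorem~\ref{th:main} rests on a formula for intersections.
Two tree honeycombs $T,T'$ are {\it transverse} if $x_i(v)\neq x_i(v')$
for all $i$ and all vertices $v$ of $T$ and $v'$ of $T'$.
Let $\cro(T,T')$ be the number of pairs $(e,f)$ of intersecting edges, with
$e$ in $T$ and $f$ in $T'$, whose colours are $(1,2)$, $(2,3)$ or $(3,1)$.

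\begin{theo}\label{th:cross}
Let $T,T'$ be transverse tree honeycombs of ranks $k,l$, with boundaries
$\alpha,\beta$. Then
$$
\cro(T,T')=\sum_{i=1}^3\#\{(a,b)\in\alpha^i\times\beta^i\ :\ a<b\}-kl.
$$
\end{theo}

The right-hand side is also the dimension of a space of extensions between
filtered vector spaces. As a result, both numbers in
Theorem~\ref{th:main} change by the same amount when $\theta$ crosses a wall.

\bigskip
Honeycombs are due to Knutson and Tao \cite{KT}. Their proof of the
saturation theorem produces one honeycomb without cycles, the largest lift.
A recent account is \cite{MPW}.
Theorem~\ref{th:main} says how many such honeycombs there are.
The distinction between the two orientations of a crossing, and the
resolution of a crossing into a short edge, come from the study of
clockwise overlays by Knutson, Tao and Woodward \cite{KTW}.

The Betti numbers of $M(\theta)$ can be computed from the recursions of
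Kirwan \cite{Kir} and Reineke \cite{ReHN}, whose solutions are alternating
sums. Weist's torus localization \cite{We} gives no reduction when the
quiver is a tree, as it is here.
The formulas of Reineke, Stoppa and Weist \cite{RSW}, and the flow tree
formula proved by Arg\"uz and Bousseau \cite{AB}, involve trees or tropical
curves counted with weights.
Polygon spaces, which are the case of rank two with many summands, are
treated in \cite{HK}.
Comparing two counts through their wall-crossing is a standard method, and
the geometric half of our comparison is the usual description of a flip
\cite{BH,Th}.

We solve only the enumeration problem. We do not construct affine cells or
recover the individual Betti numbers, and Reineke's conjecture is not proved
here.

Section~\ref{sec:exple} contains the proof of Corollary~\ref{cor:growth},
an application to hive polytopes, and the extension to more than three
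matrices.

\section{Proof of Theorem \ref{th:cross}}

For vertices $v$ of $T$ and $v'$ of $T'$, set $h_i(v,v')=1$ if
$x_i(v)<x_i(v')$, and $h_i(v,v')=0$ otherwise.

Let $e$ be an edge of $T$ of colour $1$, and $f$ an edge of $T'$ of colour
$2$. Starting from the black vertex, $x_2$ increases along $e$ and $x_1$
decreases along $f$.
The two edges meet if and only if $x(f)$ lies in the range of $x_2$ on $e$
and $x(e)$ lies in the range of $x_1$ on $f$.
The indicators of these two conditions are
$$
\sum_{v\in e}\eps(v)\,\one[x_2(v)<x(f)]
\qquad\hbox{and}\qquad
\sum_{v'\in f}\eps(v')\,\one[x(e)<x_1(v')].
$$
This also holds when $e$ or $f$ is an end, in which case the corresponding
sum has one term.
We have $x(f)=x_2(v')$ for $v'\in f$, and $x(e)=x_1(v)$ for $v\in e$.
Moreover each vertex lies on one edge of each colour.
So the number of intersecting pairs with colours $(1,2)$ is
$\sum_{v,v'}\eps(v)\eps(v')h_1h_2$.
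Permuting the colours cyclically gives
\begin{equation}\label{eq:quad}
\cro(T,T')=\sum_{v,v'}\eps(v)\eps(v')\,(h_1h_2+h_2h_3+h_3h_1).
\end{equation}

The three coordinates of $x(v')-x(v)$ are nonzero and add up to zero.
Hence exactly one or exactly two of the $h_i$ equal $1$. In both cases
$$
h_1h_2+h_2h_3+h_3h_1=h_1+h_2+h_3-1.
$$
Substitute this in \eqref{eq:quad}. The constant term contributes $-kl$.
In the sum $\sum\eps(v)\eps(v')h_i$, the two vertices of an inner edge of
colour $i$ cancel, because they have the same coordinate $x_i$ and opposite
signs. Only the ends of colour $i$ remain, and they contribute
$\#\{(a,b)\in\alpha^i\times\beta^i: a<b\}$. This proves the theorem.

\section{Proof of Theorem \ref{th:main}}

A {\it labelled tree} is a coloured tree with a colour-preserving bijection
from its set of ends to $E$. Let $t(\theta)$ be the number of labelled tree
honeycombs in which the end $a$ has value $\theta_a$, for every $a\in E$.
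Let $H_\theta$ be the stabilizer of $\theta$ in the product $S_n^3$ of
symmetric groups, and put
$$
s(\theta)=|H_\theta|\,\chi(M(\theta)).
$$

An automorphism of a coloured tree fixes its centre and cannot reverse an
edge. It therefore fixes a vertex, and the edge colours then force it to be
the identity. Thus $S_n^3$ acts freely on labelled trees, and the number of
tree honeycombs with boundary $\theta$ is $t(\theta)/|H_\theta|$.
We must prove that $t(\theta)=s(\theta)$.

\bigskip
Let $I\neq\emptyset,E$ be balanced, with $k$ elements of each colour, and
let $I^c$ be its complement.
Call $\theta_0$ a {\it general point of the wall} $\theta(I)=0$ if all
$\QQ$-linear relations between its entries follow from
$\theta_0(I)=\theta_0(I^c)=0$.
Such points are dense in the wall.
At such a point the entries are distinct, and the restrictions
$\theta_0|_I$ and $\theta_0|_{I^c}$ are generic.
The only nonempty proper subsets of $E$ with sum zero are $I$ and $I^c$.
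Set
$$
m(I)=\#\{(a,b)\in I\times I^c\hbox{ of equal colour}\ :\
(\theta_0)_a<(\theta_0)_b\}-k(n-k).
$$
We write $\theta_-$ and $\theta_+$ for points sufficiently close to
$\theta_0$ with $\theta_-(I)<0<\theta_+(I)$.

\begin{lemma}\label{lem:tree}
The function $t$ is locally constant on the set of generic $\theta$, and
$$
t(\theta_-)-t(\theta_+)=\bigl(m(I)-m(I^c)\bigr)\,
t(\theta_0|_I)\,t(\theta_0|_{I^c}).
$$
\end{lemma}

\begin{proof}
Fix a labelled tree $T$.
There is a unique way to give values to its edges so that the ends have the
values $\theta$ and the three values at each vertex add up to zero, namely
\begin{equation}\label{eq:value}
x(e)=\theta(J_e).
\end{equation}
Here $J_e$ is the set of ends on the white side of $e$ if $e$ is an inner
edge, and $J_e=\{e\}$ if $e$ is an end. It is a nonempty proper subset of
$E$.
These values work because the three sets $J_e$ partition $E$ at a black
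vertex, while their complements partition $E$ at a white vertex.
Uniqueness follows by solving inwards from the ends.
The values determine the points $x(v)$, and \eqref{eq:length} holds with
real numbers $\ell$ that depend linearly on $\theta$.
So $t(\theta)$ counts the labelled trees for which all these lengths are
positive.

To compute a length, take an inner edge $g$ of colour $i+2$, with vertices
$b$ and $w$. Delete $g$, $b$ and $w$.
Join the two loose edges of colour $i$ into one edge $e$, and the two loose
edges of colour $i+1$ into one edge $f$.
This produces two coloured trees, $T_1\ni e$ and $T_2\ni f$.
We call this operation {\it cutting} $g$. It is reversible: the pair $(T,g)$
is recovered from $(T_1,e,T_2,f)$ by inserting an edge.

Let $J$ be the set of ends of $T_1$. It is balanced, nonempty and proper.
Multiply the vertex equations of $T$ by $\eps(v)$, and add them over the
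vertices of $T_1$. Whether or not $e$ is an end, the result is
$\theta(J)+x_i(w)-x_i(b)=0$.
The $i$-th coordinate of $d_{i+2}$ is $1$, so
\begin{equation}\label{eq:cut}
\ell(g)=-\theta(J).
\end{equation}
In particular no length vanishes at a generic $\theta$, and $t$ is locally
constant there.

\medskip
Now work at $\theta_0$.
Any two labelled trees with ends $I$ and $I^c$ are transverse.
Indeed, by \eqref{eq:value}, an equality of values would read
$\theta_0(J)=\theta_0(J')$ for nonempty proper subsets $J\subset I$ and
$J'\subset I^c$, and $\theta_0$ satisfies no such relation.

Trees whose lengths are all positive at $\theta_0$ contribute to both
$t(\theta_-)$ and $t(\theta_+)$.
Let $T$ be any other tree counted by $t(\theta_-)$.
At $\theta_0$ its lengths are nonnegative, and some edge $g$ has length zero.
Cut $g$. By \eqref{eq:cut} and the sign of $\theta_-(I)$, the ends of $T_1$
are $I$ and those of $T_2$ are $I^c$.
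Since $x(b)=x(w)$, the positions of the other vertices satisfy the equations
for $T_1$ and $T_2$, with nonnegative lengths.
These lengths are positive, because $\theta_0|_I$ and $\theta_0|_{I^c}$ are
generic.
The point $x(b)$ lies on both $e$ and $f$. By transversality it is interior
to both. Hence $g$ is the only edge of $T$ of length zero.

Conversely, take labelled tree honeycombs $T_1,T_2$ with boundaries
$\theta_0|_I$ and $\theta_0|_{I^c}$, and a pair $(e,f)$ counted by
$\cro(T_1,T_2)$. Insert an edge $g$ at the crossing.
At $\theta_0$, every other inner edge of the resulting tree has positive
length, and $\ell(g)=-\theta(I)$ by \eqref{eq:cut}.
So this tree is counted by $t(\theta_-)$ and not by $t(\theta_+)$.

The two constructions are mutually inverse, and
Theorem~\ref{th:cross} gives $\cro(T_1,T_2)=m(I)$.
Thus exactly $m(I)\,t(\theta_0|_I)\,t(\theta_0|_{I^c})$ trees are counted
only by $t(\theta_-)$. Exchanging $I$ and $I^c$ gives the number counted
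only by $t(\theta_+)$.
\end{proof}

We recall the algebraic description of $M(\theta)$.
Consider an $n$-dimensional complex vector space $V$ with three decreasing
$\RR$-filtrations, whose multisets of jumps are $\theta^1,\theta^2,\theta^3$.
The {\it degree} of a subspace is the sum of the jumps of its three induced
filtrations. It has the form $\theta(J)$ with $J$ balanced.
The triple is {\it stable} if all nonzero proper subspaces have negative
degree, and {\it semistable} if they all have nonpositive degree.
By the Kempf--Ness correspondence \cite{Kir,King,Kly}, $M(\theta)$ is the
projective moduli space of semistable triples, two triples being identified
when they have the same stable factors.

We also use three standard facts about triples of degree zero.
The semistable ones form an abelian category, whose simple objects are the
stable ones. A stable triple has only scalar endomorphisms.
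Finally, for $\theta'$ close to $\theta$ there is a natural morphism
$M(\theta')\to M(\theta)$.

\begin{lemma}\label{lem:geom}
The function $s$ is locally constant on the set of generic $\theta$, and
$$
s(\theta_-)-s(\theta_+)=\bigl(m(I)-m(I^c)\bigr)\,
s(\theta_0|_I)\,s(\theta_0|_{I^c}).
$$
\end{lemma}

\begin{proof}
Let $\theta$ be generic and let $\theta'$ be close to it.
The flags of a $\theta'$-filtration refine those of a $\theta$-filtration.
For balanced $J$, the numbers $\theta(J)$ and $\theta'(J)$ have the same
sign, so refining does not affect stability.
The fibres of $M(\theta')\to M(\theta)$ are therefore products of flag
varieties, of Euler characteristic $|H_\theta|/|H_{\theta'}|$.
Hence $s(\theta')=s(\theta)$.

Now consider the morphisms $M(\theta_\pm)\to M(\theta_0)$.
Both are isomorphisms over the stable locus.
A strictly semistable triple for $\theta_0$ has exactly two stable factors
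$S$ and $Q$, with jumps $\theta_0|_I$ and $\theta_0|_{I^c}$ respectively.
So the direct sum maps $M(\theta_0|_I)\times M(\theta_0|_{I^c})$ bijectively
onto the complement of the stable locus.
Such a triple is $\theta_-$-stable if and only if it has no subobject
isomorphic to $Q$. Equivalently, it is a nonsplit extension
$$
0\longrightarrow S\longrightarrow V\longrightarrow Q\longrightarrow0.
$$

Choose a linear splitting $V=S\oplus Q$. Let $U$ be the space of all linear
maps $Q\to S$, and $U_i$ the subspace of maps that preserve the $i$-th
filtrations.
The filtrations of $V$ inducing the given $i$-th filtrations on $S$ and $Q$
are the images of the split filtration under $1+u$, with $u\in U$.
They are parametrized by $U/U_i$.
The dimension of $U/U_i$ is the number of pairs $(a,b)\in I\times I^c$ of
colour $i$ with $(\theta_0)_a<(\theta_0)_b$.
A change of splitting acts by translation through the diagonal map
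$$
U\longrightarrow\bigoplus_i U/U_i.
$$
This map is injective, since $S$ and $Q$ are stable and not isomorphic.
The space of extensions is its cokernel, which has dimension $m(I)$.
After dividing by the scalar automorphisms of $S$ and $Q$, the fibre of
$M(\theta_-)$ over $S\oplus Q$ is the bijective image of $\PP^{m(I)-1}$.
Its Euler characteristic is $m(I)$, also when $m(I)=0$.

In the same way, the fibre of $M(\theta_+)$ has Euler characteristic
$m(I^c)$. The groups $H$ involved are all trivial, so the formula follows
from the additivity and multiplicativity of the Euler characteristic of
complex varieties.
\end{proof}

We now prove that $t=s$, by induction on $n$.
For $n=1$ both sides equal $1$.
Let $n\geq2$. By the two lemmas and the induction hypothesis, $t-s$ takes
the same value on any two adjacent chambers of the arrangement of walls.
It is therefore constant on the set of generic $\theta$.
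It remains to find one generic $\theta$ at which both functions vanish.

Write $\|\theta^i\|$ for the largest absolute value of an element of
$\theta^i$. Since $n\geq2$, there is a generic $\theta$ with
$\|\theta^1\|>\|\theta^2\|+\|\theta^3\|$.
Then $M(\theta)$ is empty, by the triangle inequality for the operator norm.

In a tree honeycomb, \eqref{eq:length} shows that every white vertex has a
neighbour with larger $x_i$ and a neighbour with smaller $x_i$.
So a vertex at which $x_i$ is maximal or minimal is black.
Its edge of colour $i$ is an end, since otherwise a white vertex would have
the same coordinate $x_i$.
Thus $|x_i(v)|\leq\|\theta^i\|$ for all $v$ and $i$.
Since $x_1=-x_2-x_3$, the boundary of any tree honeycomb satisfies
\begin{equation}\label{eq:triangle}
\|\theta^1\|\leq\|\theta^2\|+\|\theta^3\|.
\end{equation}
Hence $t(\theta)=0$ for our choice of $\theta$, and
Theorem~\ref{th:main} follows.

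\section{Examples and applications}
\label{sec:exple}

\subsection{Growth of the total Betti number}

We prove Corollary~\ref{cor:growth}.
A coloured tree of rank $n$ has $3n-2$ vertices.
Once it is rooted at an end of colour $1$, it is determined by the
underlying plane binary tree, the children of each vertex being ordered by
the colours of their edges.
So there are at most $4^{3n}$ coloured trees of rank $n$, and at most
$4^{3n}(n!)^3$ labelled ones. This gives the upper bound.

\medskip
For the lower bound we may assume $n\geq2$. Start with a path
$$
b_0,\ w_1,\ b_1,\ \dots,\ w_{n-1},\ b_{n-1}
$$
of alternately black and white vertices, and colour its edges
$1,2,3,1,2,3,\dots$ in this order.
Attach a new black vertex $c_j$ to each $w_j$, and add the missing ends.
This is a coloured tree $T$ of rank $n$.
Place $b_0$ at the origin and give every inner edge length $1$.
The path then runs repeatedly around the hexagon
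$$
(0,0,0),\ (0,1,-1),\ (1,1,-2),\ (2,0,-2),\ (2,-1,-1),\ (1,-1,0).
$$
Hence all values of edges lie in $[-3,3]$.

Select the $2n-2$ edges of the path, one end at each $c_j$, and one end at
each of $b_0$ and $b_{n-1}$.
The values of these $3n-1$ edges can be prescribed freely, and every other
value is a signed sum of at most three of them.
Conversely, by \eqref{eq:value}, they are integral linear forms in $\theta$.
They therefore form a system of coordinates for the lattice of integral
points of the hyperplane $\theta(E)=0$.
Normalize the Lebesgue measure so that this lattice has covolume $1$.

Change each selected value by less than $1/6$.
Every value then changes by less than $1/2$.
Every length is a difference of two values, so it stays positive.
Consequently each of the $(n!)^3$ labellings of $T$ is counted by $t(\theta)$
on a subset of measure at least $3^{-(3n-1)}$ of
$$
C=\{\theta\in[-4,4]^E\ :\ \theta(E)=0\}.
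$$
The measure of $C$ is at most $8^{3n-1}$. So the mean of $t$ on $C$ is at
least $24^{-(3n-1)}(n!)^3$.
Almost every $\theta$ is generic with distinct entries, and then
$t(\theta)=\chi(M(\theta))$. Therefore
\begin{equation}\label{eq:lower}
\chi(M(\theta))\geq 24^{-3n}(n!)^3
\end{equation}
on a set of positive measure, which proves the corollary.

\subsection{Vertices of hive polytopes}

We recall some facts from \cite{KT}.
A honeycomb of rank $n$ is a placement of a fixed hexagonal graph in the
plane, with prescribed edge directions and nonnegative edge lengths.
The honeycombs with boundary $\theta$ form a polytope $P(\theta)$, affinely
isomorphic to the hive polytope.
A honeycomb is determined by its picture, in which edges carry
multiplicities. Conversely, consider a finite picture whose edges are
parallel to the $d_i$, whose rays point in the directions $d_i$, and in which
the weighted directions add up to zero at each vertex.
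Every such picture comes from a honeycomb.
In particular a tree honeycomb defines a point of $P(\theta)$.

\begin{coro}
Assume that $\theta(E)=0$ is, up to scalars, the only $\QQ$-linear relation
between the entries of $\theta$. Then the tree honeycombs give
$\chi(M(\theta))$ distinct vertices of $P(\theta)$.
In particular, some hive polytope of rank $n$ has at least
$24^{-3n}(n!)^3$ vertices.
\end{coro}

\begin{proof}
Distinct edges of a tree have distinct sets $J_e$, so they have distinct
values by \eqref{eq:value}.
Thus no two edges overlap, and a vertex lies only on its own three edges.

Suppose that three edges $e_1,e_2,e_3$ pass through one point.
Their colours are distinct, so their values add up to zero.
Then $\one_{J_{e_1}}+\one_{J_{e_2}}+\one_{J_{e_3}}$ is constant, equal to $1$
or $2$. In both cases the three edges cut off branches whose ends partition
$E$. What remains of the tree after removing these branches is trivalent with
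three ends, so it is a single vertex.

Away from its vertices, the picture therefore has only simple crossings, and
it determines the tree. This shows that the points of $P(\theta)$ we obtain
are distinct.

Each simple crossing corresponds to one edge of length zero in the hexagonal
graph. Suppose that the honeycomb is the midpoint of two points of
$P(\theta)$. These edges then have length zero at both points.
Both points therefore give solutions of the vertex equations on the same
tree, with the same values at the ends. They coincide by the uniqueness in
\eqref{eq:value}.

The last assertion follows from \eqref{eq:lower}, because almost every
$\theta$ satisfies the hypothesis.
\end{proof}

These need not be all the vertices. By \eqref{eq:value}, tree honeycombs
depend integrally on $\theta$, whereas hive polytopes with integral boundary
can have nonintegral vertices \cite{Bu}.

\subsection{More than three matrices}

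Let $r\geq3$ and replace $E$ by $\{1,\dots,r\}\times\{1,\dots,n\}$.
Define $M(\theta)$ by the equation $A_1+\dots+A_r=0$, and define balanced
sets and genericity as before.
Fix a tree $\tau$ with leaves $1,\dots,r$ and with $r-2$ trivalent nodes.
At each node, number the three incident edges by the colours $1,2,3$.

A {\it $\tau$-honeycomb} consists of the following data.
\begin{enumerate}
\item For each node, a nonempty finite family of tree honeycombs, drawn in a
  copy of the plane attached to that node.
\item For each edge of $\tau$ joining two nodes, a bijection between the ends
  of the corresponding colours at these nodes, such that matched ends have
  opposite values.
\end{enumerate}
We require that joining the matched ends produces a tree.
The unmatched ends correspond to the leaves of $\tau$, and their values form
the boundary.

\begin{theo}
If $\theta$ is generic, then there are exactly $\chi(M(\theta))$
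$\tau$-honeycombs with boundary $\theta$. In particular their number does not
depend on $\tau$.
\end{theo}

\begin{proof}
We go through the proof of Theorem~\ref{th:main}.
Lemma~\ref{lem:geom} and its proof hold for $r$ filtrations, with the same
definition of $m(I)$.

The matchings force the total rank to be the same at every node, so the set of
unmatched ends is balanced. Automorphisms are still trivial, since a joined
pair of ends connects different nodes and cannot be reversed.
Matched ends have black vertices and opposite values.
They therefore cancel in signed sums of vertex equations, just as inner edges
do. Hence the values are again uniquely determined by $\theta$, and each is
$\pm\theta(J)$ for a nonempty proper set $J$ of unmatched ends.
Cutting an inner edge at one node produces two trees of the same kind,
and \eqref{eq:cut} is unchanged.

To obtain Lemma~\ref{lem:tree}, it remains to count the crossings between two
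transverse $\tau$-honeycombs of ranks $k$ and $l$.
Both sides of Theorem~\ref{th:cross} are additive in each argument, so the
formula applies to the families at each node. Add it over the $r-2$ nodes.
Each of the $r-3$ edges between nodes contributes
$$
\#\{a<b\}+\#\{-a<-b\}=kl,
$$
and each node contributes $-kl$. The total is the sum of the contributions of
the leaves, minus $kl$. This is $m(I)$.

For $n=1$ there is exactly one $\tau$-honeycomb. For $n\geq2$, applying
\eqref{eq:triangle} node by node gives
$\|\theta^1\|\leq\sum_{i\geq2}\|\theta^i\|$ for the boundary of any
$\tau$-honeycomb. Both counts vanish when this inequality fails, and the
induction ends as before.
\end{proof}

\noindent{\bf Example.}
Let $n=2$ and $\theta^i=\{a_i,-a_i\}$ with $a_i>0$.
Then $M(\theta)$ is the space of polygons in $\RR^3$ with side lengths $a_i$,
up to rotation. Choose $\tau$ so that its nodes form a path, with the leaves
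in their natural order.
At exactly one node the family is a connected honeycomb of rank $2$.
At every other node it consists of two honeycombs of rank $1$.
So $\chi(M(\theta))$ is the number of choices of $j\in\{2,\dots,r-1\}$ and of
signs for which
$$
|a_1\pm\dots\pm a_{j-1}|,\qquad a_j,\qquad |a_r\pm\dots\pm a_{j+1}|
$$
satisfy the strict triangle inequalities.
For the equilateral pentagon, $j=2,3,4$ contribute $3$, $1$ and $3$.
The sum $7$ is the Euler characteristic of the del Pezzo surface of degree
five, which is the space of equilateral pentagons.

\end{document}
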